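# The associated primes of the Mayr-Meyer ideals

Claude

*Autonomous unpublished manuscript*

**Table of contents:**

1. Notation
2. Reduction to a family of modules
3. The annihilator of $c_1$
4. Nine families of associated primes
5. Eight more families
6. The complete list

The ideals $J(n,d)$ of Mayr and Meyer [MM] are the standard examples of doubly exponential ideal membership. Bayer, Huneke and Stillman asked whether this complexity is visible in their associated primes. Swanson treated $n=1$ in [S1] and found the minimal components in [S2]. Her main theorem on embedded primes, [S4, Theorem 5.8], places them in an explicit list of 24 families and shows that the first four families do occur. Its proof is a long sequence of colon computations that continues through a second paper [S3]. I know of no other proof. Whether the number of embedded primes is really doubly exponential was left open there, and is still recorded as open in [KS].

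This paper gives a much shorter argument, which finds the associated primes exactly (Theorem 6.1). It also shows that **for $n\ge3$ the list in [S4] omits one family**, so that the theorem needs a correction. I prove it as stated for $n=2$, and with the omitted family added for $n\ge3$. Every added prime is associated, so no smaller correction is possible. Swanson's upper bound on the number of embedded primes remains valid. The true number is at least $d^{2^{n-2}}$, which answers the first question at the end of [S4].

The saving comes from working with modules instead of quotient rings. One family of modules $M_0,\ldots,M_{n-1}$ covers all the levels, including level 0, which [S4] treats separately. Each $M_{r+1}$ embeds in $M_r$, and the other factors of a short filtration of $M_r$ reduce to modules in two or three variables. Only one spurious prime per level has to be discarded.

Several ingredients are not mine. The recursion from $d$ to $d^2$, the ideal $K$ below, and the use of short exact sequences are Swanson's. The cases $r=0$ and $r=1$ of the colon ideal in Section 3 essentially appear in [S4, Section 5] and [S3, Section 2]. Fact 1.3 is a standard property of Yanagawa's squarefree modules [Y]. No result of these papers is assumed. All comparisons are with the arXiv version of [S4]; I have not checked the list in the journal version.

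## 1. Notation

Fix $n,d\ge2$ and, as in [S2, S3], an algebraically closed field $k$ whose characteristic does not divide $d$. Write $\mu_e$ for the set of $e$th roots of unity. Let
$$R=k[s,f,b_{ri},c_{ri}: 0\le r\le n-1,\ 1\le i\le4],$$
and set $b_{ni}=c_{ni}=1$. For $r<n$ put
$$C_r=(c_{r1},\ldots,c_{r4}),\qquad D_r=(c_{ri}-c_{rj}),\qquad G_r=\bigl(c_{r+1,i}(b_{r2}-b_{r+1,i}b_{r3})\bigr),$$
and put $C_n=0$. Unrestricted indices $i,j$ run from 1 to 4. Define $H_n(S,F)=0$ and
$$\begin{aligned}H_r(S,F)={}&\bigl(Fc_{r1}-Sc_{r2},\ Fc_{r4}-Sc_{r3},\ S(c_{r3}-c_{r2}),\ F(c_{r2}b_{r1}-c_{r3}b_{r4})\bigr)\\&+Fc_{r2}G_r+H_{r+1}(Sc_{r1},Sc_{r4}).\end{aligned}$$
These generators are linear forms in $S,F$. Unwinding the recursion gives the generators in [S4]:
$$J=J(n,d)=\bigl(c_{0i}(s-fb_{0i}^d)\bigr)+H_0(s,f).$$

Let $T_{-1}=0$ and $T_r=(s,f)+C_0+\cdots+C_r+(b_{ti}:t<r)$. Regard $R_r=R/T_{r-1}$ as the polynomial ring in the remaining variables.

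**At a fixed level $r$** write $b_i,c_i,C,G$ for $b_{ri},c_{ri},C_r,G_r$, and write $b_i',c_i',C'$ for the corresponding objects of level $r+1$. Put $m=d^{2^r}$ and
$$(x,y,z,w;\,p,q)=\begin{cases}(0,s,f,0;\ d,d)&\text{if }r=0,\\ (b_{r-1,1},b_{r-1,2},b_{r-1,3},b_{r-1,4};\ 1,d^{2^{r-1}})&\text{if }r\ge1.\end{cases}$$
Thus $p\mid q\mid m$. All three are equal for $r=0$, and $1=p<q<m$ for $r\ge1$. Further, put
$$\delta=c_2b_1-c_3b_4,\qquad g=b_1b_3^m-b_4b_2^m,\qquad \Delta_e=b_2^e-b_3^e,\qquad \mathfrak b=(b_1,\ldots,b_4).$$
As in [S4], $\Lambda$ denotes any subset of $\{1,2,3,4\}$ and $\Lambda'$ a non-empty one. Set
$$L_\Lambda=(c_i':i\notin\Lambda)+(b_i'-b_j':i,j\in\Lambda),\qquad L_\Lambda(\alpha)=(c'_i:i\notin\Lambda)+(b_i'-\alpha:i\in\Lambda).$$

**Facts** (all modules are finitely generated):

**1.1:** If $M'\subseteq M$, then $\operatorname{Ass}M'\subseteq\operatorname{Ass}M\subseteq\operatorname{Ass}M'\cup\operatorname{Ass}M/M'$. If $P\in\operatorname{Ass}M/M'$ and an element outside $P$ kills $M'$, then $P\in\operatorname{Ass}M$, by localization. We then say that $P$ *lifts*.

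**1.2:** In a ring $S$ one has $(I+aN):a=(I:a)+N$. Hence, if $N\subseteq C$ and $C\cap(I:a)=C\cap I'$, then
$$aC\cdot S/(I+aN)\cong C\cdot S/(I'+N).$$
Indeed, both sides are $C/((C\cap I')+N)$.

**1.3:** Let $N$ be a module over $S[X_1,\ldots,X_l]$, graded by the monomials in the $X_i$. Suppose that $X_i$ maps $N_\sigma$ bijectively to $N_{X_i\sigma}$ whenever $X_i\mid\sigma$. Then $N_\sigma$ depends only on the support $\Lambda$ of $\sigma$; call it $N_\Lambda$. The associated primes of $N$ are the ideals $\mathfrak p+(X_i:i\notin\Lambda)$, where $\mathfrak p$ is associated to the $S$-module
$$\{h\in N_\Lambda: X_ih=0\text{ for all }i\notin\Lambda\}.$$
To see this, write an associated prime as the annihilator of a homogeneous element, and multiply that element by the $X_i$ outside the prime. Its degree then has exactly these $X_i$ as support. The converse is immediate.

The next two facts are the special cases that we use.

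**1.4:** Let $N^0\to N^1\to N^2\to N^3\to N^4=0$ be surjections of $S$-modules. Let $N$ be the $S[c_2,z,w]$-module whose piece of degree $c_2^az^jw^l$ is $N^3$ if $a>0$, is $N^2$ if $a=0<j$, is $N^1$ if $a=j=0<l$, and is $N^0$ otherwise. Then $\operatorname{Ass}N$ consists of the associated primes of the kernels $\ker(N^\iota\to N^{\iota+1})$ for $\iota=0,1,2,3$, enlarged by $(c_2,z,w)$, $(c_2,z)$, $(c_2)$ and $0$, respectively. At level 0 we will have $N^1=N^2$, and $w$ is omitted.

**1.5:** In 1.3 let $X_i=c_i'$. Suppose there is one module $\bar N$ such that each $N_{\Lambda'}$ arises from $\bar N$ as follows: the $b_i'$ with $i\in\Lambda'$ act as one variable $\tau$, and the other $b'_j$ are adjoined as free variables. Then the associated primes not containing $C'$ are the ideals $\mathfrak p+L_{\Lambda'}$ with $\mathfrak p\in\operatorname{Ass}\bar N$. Indeed, $\prod_{j\notin\Lambda'}(b_j'-\tau)$ embeds $N_{\Lambda'}$ in its submodule killed by the $c_j'$, $j\notin\Lambda'$.

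Variables that act freely on a module will often be suppressed.

## 2. Reduction to a family of modules

Define ideals of $R_r$ by
$$\begin{aligned}U_r&=\bigl(c_i(y-zb_i^p),\ c_i(x-wb_i^q),\ c_ic_j(b_i^p-b_j^p)\bigr),\\ N_r&=(c_1-c_4,\ c_1-c_2b_2^m,\ c_1-c_3b_3^m,\ \delta)+c_2G+c_1H_{r+1}(b_1^m,b_4^m),\end{aligned}$$
with $N_n=0$. Put $J_r=U_r+N_r$ and
$$M_r=C\cdot(R_r/J_r).$$
Substituting $Fc_ib_i^m$ for $Sc_i$ in the definition of $H_r$ gives
$$H_r(S,F)\equiv FN_r\quad\text{modulo }\bigl(c_i(S-Fb_i^m)\bigr).\tag{$*$}$$

In particular $J=I+fN_0$, where $I=(c_{0i}(s-fb_{0i}^d))$. Grade by the monomials in the $c_{0i}$. In non-empty support $\Lambda$, eliminating $s$ turns $I$ into $f(b_{0i}^d-b_{0j}^d:i,j\in\Lambda)$. Hence $C_0\cap(I:f)=C_0\cap U_0$, and Fact 1.2 gives
$$(s,f)C_0(R/J)=fC_0(R/J)\cong M_0.$$
The quotient of $R/J$ by this submodule is $R/(s,f)C_0$. Its associated primes $(s,f)$ and $C_0$ lift, because $c_{01}-c_{04}$ and $\prod_i(s-fb_{0i}^d)$ kill $M_0$. This proves

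**Proposition 2.1:** $\operatorname{Ass}(R/J)=\{(s,f),\,C_0\}\cup\operatorname{Ass}M_0$. ∎

We record one more property. The module $M_r$ is graded by $\deg b_i=1$, $\deg c_1=\deg c_4=m$, $\deg y=p$ and $\deg x=q$, with all other variables in degree 0. Consequently:

**Remark 2.2:** For $e\ge1$, each $1-b_i^e$ is a non-zerodivisor on $M_r$.

Now fix $r$. In $M_r$ we have $c_4=c_1=c_2b_2^m$, so there is a chain
$$M_r\supseteq(c_2)\supseteq(c_1)=:\Phi.$$
Sections 3 and 4 treat $\Phi$, and Section 5 treats the other two factors.

## 3. The annihilator of $c_1$

Write $B=R_{r+1}$. It is the polynomial ring in $b_1,\ldots,b_4$ and the variables of level greater than $r$. It contains
$$U_{r+1}=G+\bigl(c_i'(b_1-b_4b_i'^m),\ c_i'c_j'(b_i'-b_j')\bigr),$$
and this formula also defines $U_n$. For $e\in\{p,q\}$ put
$$\begin{aligned}E_e&=\bigl(b_1-b_4,\ b_i^e-b_j^e,\ b_4c_i'(1-b_i'^e)\bigr),\\ E_e'&=\bigl(b_1-b_4,\ b_i^e-b_j^e,\ c_i'(1-b_i'^e)\bigr),\\ K&=(g)+U_{r+1}+b_4^mN_{r+1}.\end{aligned}$$
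Finally put
$$A_3=(c_1-c_4,\ c_1-c_2b_2^m,\ c_3-c_2,\ y-zb_2^p,\ x-wb_2^q),$$
$$A_2=A_3+(c_2),\qquad A_1=A_2+(z),\qquad A_0=A_1+(w).$$
Then $R_r/A_3=B[c_2,z,w]$ and $T_{r-1}+A_0=T_r$.

**Proposition 3.1:** $J_r:c_1=A_3+K+wE_q+zE_p+c_2E'_p$.

*Proof:* Let $J^\circ$ be $J_r$ with the summand $c_1H_{r+1}(b_1^m,b_4^m)$ left out. By $(*)$ at level $r+1$, we have $H_{r+1}(b_1^m,b_4^m)\equiv b_4^mN_{r+1}$ modulo $U_{r+1}$. By Fact 1.2 it therefore suffices to prove that $J^\circ:c_1$ equals
$$L=A_3+(g)+U_{r+1}+wE_q+zE_p+c_2E_p'.$$

*$L$ kills $c_1$.* Work modulo $J^\circ$. As $c_1$ is a multiple of every $c_i$, it is killed by $G$, $y-zb_i^p$, $x-wb_i^q$ and $c_j(b_i^p-b_j^p)$. Likewise $v=c_2b_1=c_3b_4$ is killed by $G$, $z\Delta_p$ and $w\Delta_q$. The remaining generators of $L$ are covered by the identities
$$c_1(c_3-c_2)=c_2c_3\Delta_m=0,\qquad c_1c_2(b_1-b_4)=c_1\delta=0,$$
$$c_1b_1=vb_2^m,\qquad c_1b_4=vb_3^m,\qquad c_1c_i'=c_2c_i'b_i'^mb_3^m,$$
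$$c_1b_4c_i'(1-b_i'^e)=-vb_3^{m-e}c_i'\Delta_e,\qquad c_1c_2c_i'(1-b_i'^p)=-c_2c_3b_3^{m-p}c_i'\Delta_p=0.$$

*Nothing else kills $c_1$.* The ideal $J^\circ$ is homogeneous for the degrees in $(c_1,\ldots,c_4)$, in $(y,z)$, in $(x,w)$, and in each $c_i'$. After reducing modulo $A_3$, it is enough to consider an element
$$c_2^az^jw^l\sigma h\in J^\circ:c_1,$$
where $\sigma$ is a monomial in the $c_i'$ and $h\in B$ does not involve the $c_i'$.

Let $\Lambda$ be the support of $\sigma$. A bar denotes the substitution $c_i'=1$ for $i\in\Lambda$ and $c_i'=0$ otherwise. Let $\Pi$ be the domain $\bar B/((g)+\bar U_{r+1})$.

- If $\Lambda=\emptyset$, then $\Pi=\bar B/(g)$.
- If $\Lambda\neq\emptyset$, then $\Pi=k[b_3,b_4,\tau]$, with $b_2=\tau b_3$ and $b_1=\tau^mb_4$.
- If $r=n-1$, there is no $\sigma$, and $\Pi$ is the second ring with $\tau=1$.

In all cases $\Pi/\bar E_e'$ is free over $k[b_3]$ and over $k[b_4]$. We must show that the image of $h$ in $\Pi$ lies in $\bar E_p'$, $\bar E_p$, $\bar E_q$ or $0$, according as $a>0$, $a=0<j$, $a=j=0<l$ or $a=j=l=0$.

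If $a>0$, use the ring map to $\Pi/\bar E_p'$ given by
$$c_2,c_3,z,w\mapsto1,\qquad c_1,c_4\mapsto b_3^m,\qquad y\mapsto b_3^p,\qquad x\mapsto b_3^q,$$
omitting $x,w$ when $r=0$. It kills $\bar J^\circ$. Hence $b_3^mh$ maps to zero, and so does $h$.

Let $a=0$. Given $\xi_1,\ldots,\xi_4$ in a $\Pi$-module, define a $\bar B$-linear map on the relevant graded piece by
$$c_i\,y^{j'}z^{j-j'}x^{l'}w^{l-l'}\mapsto b_i^{\kappa}\xi_i,\qquad\kappa=pj'+ql'.$$
It kills that piece of $\bar J^\circ$, and so yields $h\xi_1=0$, provided that for every such $\kappa$
$$b_1^\kappa\xi_1=b_4^\kappa\xi_4=b_2^{\kappa+m}\xi_2=b_3^{\kappa+m}\xi_3,\qquad b_2^\kappa b_1\xi_2=b_3^\kappa b_4\xi_3.$$

If $j=l=0$, then $\kappa=0$. The choice $\xi=(b_2^mb_3^m,\,b_3^m,\,b_2^m,\,b_2^mb_3^m)$ in $\Pi$ gives $h=0$.

Otherwise let $e=p$ if $j>0$ and $e=q$ if $j=0$, so that $e$ divides every $\kappa$. The choice $\xi=(b_3^m,1,1,b_3^m)$ in $\Pi/\bar E_e'$ gives $h\in\bar E_e'$. This is enough when $\Lambda=\emptyset$ or $r=n-1$, since then $\bar E_e'=\bar E_e$. In the remaining case, the choice $\xi=(b_2^m,1,\tau^m,b_2^m)$ in $\Pi/(b_4,b_2^mb_3^e)$ gives also $h\in(b_4,b_3^e)$. Thus
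$$h\in(b_3^e-b_4^e,\,1-\tau^e)\cap(b_4,\,b_3^e)=(b_3^e-b_4^e,\ b_4(1-\tau^e))=\bar E_e.\qquad∎$$

## 4. Nine families of associated primes

To name the primes, put $F_{\alpha\beta}=(b_1-b_4,\ b_2-\alpha b_3,\ b_4-\beta b_3)$. For $t\le u\le n$ define
$$V_{tt}(\gamma)=C_t\ \ (t<n),\qquad V_{nn}(\gamma)=(1-\gamma),$$
$$V_{tu}(\gamma)=D_t+(b_{ti}-\gamma)+V_{t+1,u}(1)\ \ (t<u).$$
These ideals are prime, except that $V_{nn}(\gamma)$ is the unit ideal for $\gamma\ne1$. Unit ideals are discarded from all lists below.

**Lemma 4.1:** *If $b_{t-1,2}$ and $b_{t-1,3}$ are set equal to non-zero constants $\beta$ and $\gamma$, then $G_{t-1}+H_t(1,1)$ becomes the irredundant intersection $\bigcap_{u=t}^nV_{tu}(\beta/\gamma)$.*

*Proof:* For $t=n$ the ideal is $(\beta-\gamma)$. For $t<n$ it is $D_t+c_{t1}I=C_t\cap(D_t+I)$, where
$$I=(b_{ti}-\beta/\gamma)+G_t+H_{t+1}(1,1).$$
Now use descending induction. The primes $V_{tu}$ are pairwise incomparable. ∎

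By Proposition 3.1, $\Phi$ has the shape described in Fact 1.4, with pieces $B/K^\iota$, where
$$K^0=K,\qquad K^1=K+E_q,\qquad K^2=K+E_p,\qquad K^3=K+E'_p.$$
The three factors of the chain $\Phi\supseteq C'\Phi\supseteq b_4^mC'\Phi\supseteq0$ have the same shape. Call their pieces $Y^\iota$, $Z^\iota$ and $W^\iota$, respectively. For each factor we find the associated primes of the $\iota$th kernel and add $A_\iota$. Family numbers refer to the table at the end of this section. If $r=n-1$, only the first factor is present.

**The factor $\Phi/C'\Phi$.** The ring $Y^0=B/(K+C')$ is a domain. The rings $Y^1$ and $Y^2=Y^3$ are reduced. Their minimal primes are $F_{\alpha\beta}+V_{r+1,r+1}(\alpha)$, with $\alpha,\beta\in\mu_q$ and $\alpha,\beta\in\mu_p$, respectively.

The kernel of a surjection of reduced rings has as associated primes those minimal primes of the source that do not contain it. So we obtain family 1, and families 2 and 3 with $u=r+1$. They lift to $\Phi$, since $\prod_i(b_2-b_i'b_3)$ kills $C'\Phi$.

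**The factor $C'\Phi/b_4^mC'\Phi$.** Here $b_4^mN_{r+1}$ disappears, and Fact 1.5 applies. The piece of empty support is zero. With $b_2=\tau b_3$ and $b_1=\tau^mb_4$, the other pieces are $\bar Z^0=k[b_3,b_4,\tau]/(b_4^m)$ and
$$\bar Z^1=\frac{\bar Z^0}{(b_3^q-b_4^q,\ b_4(1-\tau^q))},\qquad \bar Z^2=\frac{\bar Z^0}{(b_3^p-b_4^p,\ b_4(1-\tau^p))},\qquad \bar Z^3=\frac{\bar Z^0}{(b_3^p-b_4^p,\ 1-\tau^p)}.$$

- The associated primes of $\bar Z^3$ are $(b_3,b_4,\tau-\alpha)$ with $\alpha\in\mu_p$. This gives family 4.
- The kernel of $\bar Z^2\to\bar Z^3$ is $(1-\tau^p)\bar Z^2\cong k[b_3,\tau]/(b_3^p)$. This gives family 5.
- Let $r\ge1$. The last two computations, with $q$ in place of $p$, show that $\bar Z^1$ has no associated primes besides $(b_3,b_4)$ and $(b_3,b_4,\tau-\alpha)$ with $\alpha\in\mu_q$. All of these occur in the kernel of $\bar Z^1\to\bar Z^2$. Indeed, it contains $b_3^{q-1}(1-\tau^q)$ and $b_3^{q-1}b_4^{m-1}$, whose annihilators are $(b_3,b_4)$ and $(b_3,b_4,1-\tau^q)$. This gives families 6 and 7.
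- The kernel of $\bar Z^0\to\bar Z^1$ is non-zero, so its only associated prime is $(b_4)$. This gives family 8.

The submodule $b_4^mC'\Phi$ is killed by $c_1'-c_4'$, $c_1'-c_2'b_2'^{m^2}$ and $c_1'-c_3'b_3'^{m^2}$. Modulo any prime just found, the $c_i'$ with $i\in\Lambda'$ are independent variables, the other $c_i'$ vanish, and no $b_i'$ vanishes. So the prime does not contain all three of these elements, and it lifts.

**The submodule $b_4^mC'\Phi$.** In every non-empty support, $(g)+U_{r+1}$ agrees with $U_{r+1}$, and $b_4$ is a non-zerodivisor on the quotient $\Pi$. Thus Fact 1.2 gives
$$W^0\cong M_{r+1}.$$
The element $\theta=\prod_i(1-b_i'^q)$ kills $W^1$, and by Remark 2.2 it is a non-zerodivisor on $W^0$. So the kernel of $W^0\to W^1$ lies between $\theta W^0\cong M_{r+1}$ and $W^0\cong M_{r+1}$. It therefore contributes exactly the primes $A_0+\mathfrak p$ with $\mathfrak p\in\operatorname{Ass}M_{r+1}$.

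For $\iota\ge1$, let $e=q$ if $\iota=1$ and $e=p$ otherwise. In $\Pi$, both $\bar E_e:b_4^m$ and $\bar E_e':b_4^m$ equal $\bar E_e'$. So Fact 1.2 identifies $W^\iota$ with the ideal generated by $C'$ modulo
$$(b_1-b_4,\ b_3^e-b_4^e)+G+\bigl(c_i'(1-b_i'^e),\ c_i'c_j'(b_i'-b_j')\bigr)+N_{r+1}.$$
As $e\mid m^2$, all the $c_i'$ are equal in this module. It is therefore cyclic, with annihilator
$$\bigl(b_1-b_4,\ b_3^e-b_4^e,\ b_2-b_i'b_3,\ 1-b_i'^e,\ b_1'-b_4',\ c_1'(b_i'-b_j')\bigr)+D_{r+1}+G_{r+1}+H_{r+2}(1,1).$$
It splits into direct summands according to the values $(\alpha,\beta,\gamma)\in\mu_e^3$ of $(b_1',b_2',b_3')$. Apply Lemma 4.1 to each summand.

- If $\alpha=\beta=\gamma$, the summand is reduced. Its minimal primes are $F_{\alpha\varepsilon}+V_{r+1,u}(\alpha)$ with $\varepsilon\in\mu_e$ and $u\ge r+2$.
- Otherwise $b_2$, $b_3$ and $C'$ vanish. The summand is then the tensor product of $k[b_4]/(b_4^e)$ with the reduced ring whose minimal primes are the $V_{r+2,u}(\beta/\gamma)$.

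For $r=0$ we have $W^1=W^2=W^3$, and these summands give family 9 and the rest of family 2.

For $r\ge1$, the module $W^2=W^3$ has only the summand $(1,1,1)$, which gives the rest of family 2. The kernel of $W^1\to W^2$ consists of all the other summands of $W^1$, together with the kernel of a surjection of reduced rings on the summand $(1,1,1)$. It gives family 9 and the rest of family 3. This proves

**Proposition 4.2:** *$\operatorname{Ass}\Phi$ consists of the primes in the following table and, if $r\le n-2$, the primes $A_0+\mathfrak p$ with $\mathfrak p\in\operatorname{Ass}M_{r+1}$. Families 4–9 occur only for $r\le n-2$.* ∎

The last column gives the names in [S4], first for $r=0$ and then for $r\ge1$.

| | prime | conditions | name |
|---|---|---|---|
| 1 | $A_0+C'+(g)$ | $r\le n-2$ | $Q_6$; $Q_6$ |
| | $A_0+(b_1-b_4,b_2-b_3)$ | $r=n-1$ | –; $Q_{24}$ |
| 2 | $A_3+F_{\alpha\beta}+V_{r+1,u}(\alpha)$ | $\alpha,\beta\in\mu_p$; $r<u\le n$ | $P_u$; $Q_{21}$ |
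| 3 | $A_1+F_{\alpha\beta}+V_{r+1,u}(\alpha)$ | $r\ge1$; $\alpha,\beta\in\mu_q$ not both 1; $r<u\le n$ | –; $Q_{23}$ |
| 4 | $A_3+\mathfrak b+L_{\Lambda'}(\alpha)$ | $\alpha\in\mu_p$ | $Q_2$; $Q_{15}$ |
| 5 | $A_2+\mathfrak b+L_{\Lambda'}$ | | $Q_3$; $Q_{17}$ |
| 6 | $A_1+\mathfrak b+L_{\Lambda'}$ | $r\ge1$ | –; $Q_{18}$ |
| 7 | $A_1+\mathfrak b+L_{\Lambda'}(\alpha)$ | $r\ge1$; $\alpha\in\mu_q$ | –; $Q_{20}$ |
| 8 | $A_0+(b_1,b_4)+L_{\Lambda'}+(b_2-b_i'b_3:i\in\Lambda')$ | | $Q_5$; $Q_5$ |
| 9 | $A+\mathfrak b+C'+(b_1'-\alpha,b_4'-\alpha,b_2'-\beta,b_3'-\gamma)+V_{r+2,u}(\beta/\gamma)$ | $A=A_3$ if $r=0$, $A=A_1$ if $r\ge1$; $\alpha,\beta,\gamma\in\mu_q$ not all equal; $r+2\le u\le n$ | $Q_4$; **omitted** |

## 5. Eight more families

We have $J_r+(c_1)=(c_1,c_4,\delta)+c_2I_2+c_3I_3$, where
$$I_2=(y-zb_2^p,\ x-wb_2^q,\ b_2^m,\ c_3\Delta_p)+G,\qquad I_3=(y-zb_3^p,\ x-wb_3^q,\ b_3^m).$$

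**The factor $M_r/(c_2)$.** It is generated by $c_3$, with annihilator $(c_1,c_2,c_4,b_4)+I_3$. This ideal is primary to the prime of family 10. That prime lifts, because $y-zb_2^p$ kills $c_2$.

**The factor $\Theta=(c_2)/(c_1)$.** First,
$$\bigl((\delta)+c_3I_3\bigr):c_2=(\delta)+(b_1,c_3)I_3.$$
The right side lies in the left because $b_1c_2\equiv b_4c_3$. Conversely, the right side equals $(b_1,c_3)\cap((\delta)+I_3)$, and $c_2$ is a non-zerodivisor modulo both of these ideals. Using Fact 1.2 and eliminating $x,y,c_1,c_4$, we get
$$\Theta\cong(\Sigma\otimes_k\Gamma)/(c_3\Delta_p,\ b_1z\Delta_p,\ b_1w\Delta_q,\ b_1\Delta_m),$$
where
$$\Sigma=k[c_2,c_3,b_1,b_4,z,w]/(\delta),\qquad\Gamma=k[b_2,b_3,b_i',c_i']/(G+(b_2^m)).$$

The distinct monomials of $\Sigma$ form a $k$-basis, and $\Theta$ has one summand $\Gamma/(\Delta)$ for each of them. Here $\Delta=\Delta_p$ for the multiples of $c_3$ or $b_1z$, $\Delta=\Delta_q$ for the other multiples of $b_1w$, $\Delta=\Delta_m$ for the other multiples of $b_1$, and $\Delta=0$ for the rest. So the chain $\Theta\supseteq(\Delta_p)\supseteq(b_1\Delta_p)\supseteq(b_1\Delta_q)\supseteq0$ has the factors
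$$\Sigma\otimes\frac{\Gamma}{\Delta_p\Gamma},\qquad\frac{\Sigma}{(c_3,b_1)}\otimes\Delta_p\Gamma,\qquad\frac{\Sigma}{(c_2,c_3,z)}\otimes\frac{\Delta_p\Gamma}{\Delta_q\Gamma},\qquad\frac{\Sigma}{(c_2,c_3,z,w)}\otimes\frac{\Delta_q\Gamma}{\Delta_m\Gamma}.$$
The last two vanish for $r=0$. The first tensor factors are geometrically integral, so the associated primes are read off from the second ones. The submodules $(\Delta_p)$, $(b_1\Delta_p)$ and $(b_1\Delta_q)$ are killed by $c_3$, $c_2$ and $w$, respectively. Hence all these primes lift to $\Theta$.

The module $\Gamma/\Delta_p\Gamma$ has the minimal prime $(b_2,b_3)$, which gives family 11. Any other associated prime belongs to the submodule $(b_2,b_3)\Gamma/\Delta_p\Gamma$. If $r=n-1$, then $b_2=b_3$ in $\Gamma$ and nothing remains. So let $r\le n-2$.

In non-empty support, the ideal $(b_2,b_3)\Gamma$ is the ideal $(b_3)$ of $k[b_3,\tau]/(\tau^mb_3^m)$, with $b_2=\tau b_3$ and $\Delta_e=-b_3^e(1-\tau^e)$. Fact 1.5 then applies with the following data.

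| module | $\bar N$ is $k[b_3,\tau]$ modulo | $\operatorname{Ass}\bar N$ | families |
|---|---|---|---|
| $(b_2,b_3)\Gamma/\Delta_p\Gamma$, $r=0$ | $(b_3^{m-1})$ | $(b_3)$ | 12 |
| $(b_2,b_3)\Gamma/\Delta_p\Gamma$, $r\ge1$ | $(b_3^{m-1},\,1-\tau)$ | $(b_3,\tau-1)$ | 12 |
| $\Delta_p\Gamma$ | $(\tau^mb_3^{m-p})$ | $(\tau)$; also $(b_3)$ if $r\ge1$ | 13, 14 |
| $\Delta_p\Gamma/\Delta_q\Gamma$, $r\ge1$ | $(b_3^{m-1},\ b_3^{q-1}(1+\tau+\cdots+\tau^{q-1}))$ | $(b_3)$; $(b_3,\tau-\alpha)$ for $1\ne\alpha\in\mu_q$ | 15, 16 |
| $\Delta_q\Gamma/\Delta_m\Gamma$, $r\ge1$ | $(b_3^{m-q})$ | $(b_3)$ | 17 |

In empty support, the only possible prime is $(b_2)$ for $\Delta_p\Gamma$, and $(b_2,b_3)$ for the other modules. By Fact 1.3 it occurs, with $C'$ added, as soon as $C'$ kills a non-zero element of this piece. Such an element always exists.

- For $\Delta_p\Gamma$, take $\Delta_p\prod_i(b_2-b_i'b_3)$.
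- In the other cases the piece is extended from a non-zero ideal of the complete intersection $k[b_2,b_3]/(b_2^m,\Delta_e)$, where $e\in\{p,q,m\}$. If $e\ge2$, take a generator of the socle. It lies in that ideal and has degree $m+e-2\ge m$, so $C'$ kills it. If $e=1$, take $b_3\prod_i(1-b_i')$.

Thus $\operatorname{Ass}\Theta$ consists of families 11–17 below and, when $1\le r\le n-2$, the prime
$$Q^*=A_0+(b_2,b_3)+C'.$$

By Proposition 3.1, $\Phi$ is killed by $c_3-c_2$, by $w(b_1-b_4)$, and by each $c_i'(b_1-b_4b_i'^m)$. The first lies outside families 11–14 and the second outside families 15 and 16. The third, for $i\in\Lambda'$, lies outside family 17. So all these families lift.

**The prime $Q^*$ is not associated.** It is not associated to $\Phi$. Indeed, no associated prime of $\Phi/C'\Phi$ contains $b_3$, and the element $\prod_i(b_1-b_4b_i'^m)\notin Q^*$ kills $C'\Phi$.

Suppose now that $Q^*=\operatorname{ann}h$ with $h\in(c_2)$. We may take $h$ homogeneous for the four total degrees in the $c_i$, in $(y,z)$, in $(x,w)$ and in the $c_i'$. Its image in $\Theta$ is non-zero. In the direct sum description of $\Theta$, each of $c_2,z,w,c_i'$ is injective on the part of positive degree in the corresponding variables. As $Q^*$ contains all of them, $h$ has degree $(1,0,0,0)$.

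That piece of $M_r$ has generators $c_2,c_3$ and the two relations $c_2b_2^m=c_3b_3^m$ and $c_2b_1=c_3b_4$, whose determinant is $g\ne0$. So it has projective dimension one over a polynomial ring, and its associated primes have height at most one. It cannot contain a non-zero element killed by $(b_2,b_3)$. This contradiction proves

**Proposition 5.1:** *$\operatorname{Ass}M_r$ consists of $\operatorname{Ass}\Phi$ and the primes in the following table, where $O=(x,y,c_1,c_4)$. Families 12–17 occur only for $r\le n-2$.* ∎

| | prime | conditions | name |
|---|---|---|---|
| 10 | $O+(c_2,b_3,b_4)$ | | $P_{-2}$; $Q_7$ |
| 11 | $O+(b_2,b_3,\delta)$ | | $P_{-3}$; $Q_9$ |
| 12 | $O+(b_2,b_3,\delta)+L$ | $L=L_\Lambda$ if $r=0$, $L=L_\Lambda(1)$ if $r\ge1$ | $Q_1$; $Q_8$ |
| 13 | $O+(c_3,b_1,b_2)+L_\Lambda(0)$ | | $P_{-4}$; $Q_{10}$ |
| 14 | $O+(c_3,b_1,b_2,b_3)+L_{\Lambda'}$ | $r\ge1$ | –; $Q_{11}$ |
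| 15 | $A_1+(b_2,b_3)+L_\Lambda$ | $r\ge1$ | –; $Q_{13}$, or $Q_{12}$ if $\Lambda=\emptyset$ |
| 16 | $A_1+(b_2,b_3)+L_{\Lambda'}(\alpha)$ | $r\ge1$; $1\ne\alpha\in\mu_q$ | –; $Q_{12}$ |
| 17 | $A_0+(b_2,b_3)+L_{\Lambda'}$ | $r\ge1$ | –; $Q_{14}$ |

## 6. The complete list

Combine Propositions 2.1, 4.2 and 5.1 by induction on $r$, using $T_{r-1}+A_0=T_r$. By inspection, $(s,f)$, $C_0$ and the level 0 primes of families 2, 10, 11 and 13 are pairwise incomparable. Every other prime found properly contains either $(s,f)$ or the level 0 prime of family 11. We have proved:

**Theorem 6.1:** *For $n,d\ge2$, the associated primes of $J(n,d)$ are exactly $(s,f)$, $C_0$, and the ideals $T_{r-1}+P$, where $0\le r\le n-1$ and $P$ belongs to one of the families 1–17 at level $r$.*

*The minimal primes are $(s,f)$, $C_0$ and the level 0 members of families 2, 10, 11 and 13. All the others are embedded. None is a maximal ideal.* ∎

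The last columns of the two tables compare this with [S4]. The level index used there is $r$ for $Q_5$ and $Q_6$, and $r-1$ for $Q_7,\ldots,Q_{23}$. The printed formulas for $Q_{12}$, $Q_{21}$ and $Q_{23}$ retain some subscripts and exponents of the first level. I read them shifted, as the recursion in [S3] requires. I also omit the condition on $b_{r+2,i}$ from $Q_{23rt\alpha\beta}$ when $t=r+2$, as its printed height requires.

**Corollary 6.2** (Swanson's theorem, corrected)**:** *Every embedded prime of $J(n,d)$ either is on the list of [S4, Theorem 5.8] or belongs to family 9 at a level $1\le r\le n-2$. In particular that theorem holds as stated for $n=2$.*

*The primes $Q_{1\Lambda}$, $Q_{2\Lambda'\alpha}$ and $Q_{3\Lambda'}$ are associated. So are $Q_{4r\alpha\beta\gamma}$ (for $n>2$) and $Q_{4,2\alpha\beta}$ (for $n=2$), exactly when their roots of unity are not all equal.* ∎

**Remark 6.3:** The added primes are not on the old list. They contain $f$, and they set $b'_1,\ldots,b'_4$ equal to roots of unity that are not all the same. No prime listed in [S4] does both. Moreover, for $r=n-2\ge1$ their height is $8n+1$, while the largest height on that list is $8n$.

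For example, let $n=3$ and $d=2$. Tracing through Section 4 gives the element
$$h=f\,c_{01}c_{11}c_{21}\,b_{04}^3\,b_{14}^5\,(1+b_{21})(1-b_{22})\prod_i(1-b_{1i}^2),$$
for which $J:h$ is the prime
$$(s,f,b_{01},b_{02},b_{03},b_{11},\ldots,b_{14},\ b_{21}-1,\ b_{24}-1,\ b_{22}+1,\ b_{23}+1)+C_0+C_1+C_2$$
of height 25.

It remains to count. Put $d_r=d^{2^r}$, and let $\nu_r$ be the size of family 9 at level $r$. With $q$ taken at that level, $\nu_r=(n-r-1)(q^3-q)$ for $r\le n-3$, and $\nu_{n-2}=q^2-q$. The listed primes are distinct. Level 0 contributes $47+15d+\nu_0$ embedded primes, and level $n-1$ contributes $3+d_{n-2}$. Adding the intermediate levels gives

**Corollary 6.4:** *The number of embedded primes of $J(n,d)$ is*
$$50+15d+d_{n-2}+\nu_0+\sum_{r=1}^{n-2}\bigl(126+30d_{r-1}+(n-r)d_r+\nu_r\bigr).$$
*It is at least $d^{2^{n-2}}$, and it does not exceed the upper bound stated in [S4].*

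*Proof:* Only the last claim needs an argument. For $n=2$ the number is $50+15d+d^2$, and the bound is $52+49d+d^2$. For $n\ge3$ the bound is
$$160n-270+31d+n(n-1)+\nu_0+\sum_{r=1}^{n-3}(31+n-r)d_r+18d_{n-2}.$$
It exceeds our number by at least $15d_{n-2}-14d-\sum_{r\ge1}\nu_r$. Now $14d\le7d_{n-2}$ and $\nu_{n-2}\le d_{n-2}$. For $r=n-3-j\ge1$ with $j\ge0$, we have
$$\nu_r\le(j+2)\,d_{r+1}/2\le(j+2)\,2^{-j-1}d_{n-2},$$
and these terms sum to at most $3d_{n-2}$. So the difference is positive. ∎

Thus the number of associated primes is doubly exponential in $n$. Two questions remain.

1. Can the filtrations above be refined to give explicit embedded primary components?
2. Which of the primes account for the degrees of the syzygies? Families 3 and 9 at the highest levels account for most of the count, and are natural candidates.
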